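\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\enr}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Deformations of group actions on Enriques surfaces]
{Rigidity and exotic deformations of\\ automorphism groups of Enriques surfaces}
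\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Enriques surface without smooth rational curves carries an action of a lattice $\Gamma$ in $\mathrm O(1,9)$. We determine when all formal real algebraic deformations of this action come from deformations of the surface: this happens if and only if the K3 cover has no $\Gamma$-equivariant real structure without real points. When such a real structure exists, we use hyperk\"ahler fourfolds to deform the action into a continuum of real-analytic actions that preserve no almost complex structure and are not topologically conjugate to any holomorphic action. Examples include quotients of singular K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a complex Enriques surface, and write $Y=X/\langle\enr\rangle$, where $X$ is a K3 surface and $\enr$ is an Enriques involution. The lattice $S_Y$ of numerical classes of divisors is the even unimodular hyperbolic lattice $L_{10}$ of rank $10$. Let $\Gamma$ be the group of isometries of $L_{10}$ that preserve a positive cone and are trivial modulo $2$. Suppose that $Y$ is \emph{unnodal}, that is, contains no smooth rational curve. Then $\Gamma$ acts holomorphically on $X$ and on $Y$, and for very general $Y$ it is the whole of $\Aut(Y)$, by Barth--Peters~\cite{BP} and Nikulin~\cite{Nik84}. Thus a lattice in $\mathrm O(1,9)$ acts on a closed $4$-manifold, and moving $Y$ deforms this action with $20$ real parameters.

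Much is known on how the surface determines the group. For instance, Shimada and Veniani~\cite{SV} classified the Enriques involutions on singular K3 surfaces of small discriminant, and computed the automorphism groups of many of the quotients. The dynamics of these actions was studied by Cantat~\cite{Can} and Cantat--Dujardin~\cite{CD}. We are concerned with the opposite direction, namely whether the group forces the complex structure. \emph{Is every deformation of the action of $\Gamma$ on the underlying real manifold again the action on an Enriques surface?}

We answer this question for formal real algebraic deformations and every unnodal $Y$. Regard $X$ as the real locus of its Weil restriction. Let $\cR$ be the ring of real rational functions without poles on $X$, and let $\fa$ be the space of real rational vector fields without poles on $X$. A \emph{formal algebraic deformation} of the action is an action of $\Gamma$ on the $\R[[s]]$-algebra $\cR[[s]]$ that reduces to the given one modulo $s$. Its first-order term is a class in $H^1(\Gamma,\fa)$. Each formal arc in the Kuranishi space $\Def(Y)$ gives such a deformation (see Section~\ref{subsec:proof}).

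\begin{definition}\label{def:exotic}
Let a group $G$ act holomorphically on a compact complex surface. A deformation of the action is a real-analytic family of actions $\rho_s$, $|s|<s_0$, by real-analytic diffeomorphisms, where $\rho_0$ is the given action. We call it \emph{exotic} if the following hold.
\begin{enumerate}
\item[(a)] For $s\ne0$, no subgroup of finite index in $G$ preserves a measurable almost complex structure under $\rho_s$.
\item[(b)] For $s\ne0$, no restriction of $\rho_s$ to a subgroup of finite index is topologically conjugate to a holomorphic action on a compact complex surface.
\item[(c)] Each $\rho_s$ is topologically conjugate to at most countably many $\rho_{s'}$.
\end{enumerate}
\end{definition}

A \emph{free real structure} is an anti-holomorphic involution without fixed points.

\begin{theorem}\label{thm:main}
Let $Y$ be an unnodal Enriques surface with K3 cover $X$.
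\begin{enumerate}
\item Suppose that no free real structure on $X$ commutes with $\Gamma$. Then $H^1(\Gamma,\fa)$ is the tangent space of $\Def(Y)$, of real dimension $20$. Every formal algebraic deformation of the action is conjugate to one that comes from $\Def(Y)$.
\item Suppose that some free real structure on $X$ commutes with $\Gamma$. Then $\dim H^1(\Gamma,\fa)>20$, and the actions of $\Gamma$ on $X$ and on $Y$ have exotic deformations.
\end{enumerate}
\end{theorem}

A very general $Y$ is not isomorphic to its complex conjugate, and so falls under~(1). The other case occurs as well.

\begin{corollary}\label{cor:examples}
There is a family of unnodal Enriques surfaces, depending on $10$ real parameters, on which the action of $\Gamma$ has an exotic deformation. The surfaces covered by singular K3 surfaces are dense in this family.
\end{corollary}

The exotic deformations come from a general result. An automorphism is \emph{parabolic} if its action on $H^2$ has infinite order and spectral radius $1$.

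\begin{theorem}\label{thm:exotic}
Let $X$ be a projective K3 surface with a free real structure $c$. Let $G\subset\Aut(X)$ be a finitely generated group that commutes with $c$, contains a parabolic element, and leaves no curve invariant, reducible or not. Then the action of $G$ on $X$ has an exotic deformation, each member of which preserves a symplectic form up to sign.
\end{theorem}

The idea is that $X/\langle c\rangle$ is the real locus of $\Sym^2X$, and misses the singular locus. We smooth $\Sym^2X$ equivariantly to a hyperk\"ahler fourfold. The real locus keeps its diffeomorphism type, and the elliptic fibrations of $X$ survive as families of real tori. We show that five of these families cease to be complex for any common almost complex structure.

\begin{remark}
See Fisher~\cite{Fi2} for the local rigidity problem in general. Deformations of other actions of lattices in $\mathrm O(1,n)$ were obtained in~\cite{Fi} by bending; our construction uses no splitting of the group. Invariant almost complex structures for a single K3 automorphism appear, in connection with centralizers, in~\cite{DWWX}. Real loci of Hilbert squares were studied by Kharlamov--R\u asdeaconu~\cite{KR}, and parabolic automorphisms of hyperk\"ahler manifolds by Amerik--Verbitsky~\cite{AV}. Removing poles by means of the coarse geometry of a group, as we do in Section~\ref{sec:rigid}, is an infinitesimal version of an idea of Cantat--de Cornulier~\cite{CC}.
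\end{remark}

\begin{remark}
Theorem~\ref{thm:main}(1) concerns formal algebraic deformations only. We do not prove local rigidity among smooth actions for very general $Y$. Corollary~\ref{cor:examples} shows that it cannot hold for all unnodal $Y$.
\end{remark}

In Section~\ref{sec:prelim} we collect facts on parabolic automorphisms and Hilbert squares. Theorem~\ref{thm:exotic} is proved in Section~\ref{sec:exotic}, and Theorem~\ref{thm:main} in Section~\ref{sec:rigid}. Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

Tangent sheaves are denoted by $\Theta$. For a K3 surface $X$, we write $S_X$ and $T_X$ for the N\'eron--Severi and transcendental lattices.

\subsection{Enriques surfaces}\label{subsec:enr}
Let $Y$ be unnodal, and let $\Lambda^+\cong L_{10}(2)$ and $\Lambda^-$ be the eigenlattices of $\enr$ in $H^2(X,\Z)$. Every class in the positive cone of $\Lambda^+$ is ample. An element of $\Gamma$ acts trivially on the discriminant group of $\Lambda^+$, so it extends to $H^2(X,\Z)$ by the identity on $\Lambda^-$. By the Torelli theorem, this defines an action of $\Gamma$ on $X$ by symplectic automorphisms commuting with $\enr$.

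By Borel's density theorem, each subgroup of finite index in $\Gamma$ acts absolutely irreducibly on $\Lambda^+\otimes\R$. Its invariant classes thus lie in $\Lambda^-$ and are orthogonal to an ample class. In particular, no curve on $X$ has a finite $\Gamma$-orbit.

\subsection{Twist charts}
Let $g$ be a real-analytic diffeomorphism of a $4$-manifold. A \emph{twist chart} for $g$ is a real-analytic open embedding of $B\times\R^2/\Z^2$, with $B\subset\R^2$ an open disc, in which
\[
g(b,\theta)=(b,\theta+b).
\]
We call $b$ the \emph{rotation coordinate}. The pull-back $\eta$ of the area form of $\R^2$ by $b$ is the \emph{twist form}; its kernel is the tangent plane of the tori. A twist chart for $g$ yields one for each $g^n$, $n\geq1$, with the same tori.

\begin{proposition}[Gizatullin, Cantat; see {\cite{Can}, \cite[Section~3]{CD}}]\label{prop:parabolic}
Let $g$ be a parabolic automorphism of a compact K\"ahler surface with $b_1=0$. Then $g$ preserves a genus one fibration. For a K\"ahler class $h$, the classes $(g^n)^*h/n^2$ converge to a positive multiple of the fiber class. Some power of $g$ acts by a translation on each smooth fiber, and a dense open set is covered by twist charts for this power whose tori are fibers.
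\end{proposition}

\begin{lemma}\label{lem:J}
Let $J$ be a measurable $g$-invariant almost complex structure on a twist chart. Then $\eta$ is of type $(1,1)$ for $J$ almost everywhere.
\end{lemma}
\begin{proof}
In the chart, $Dg^n=1+nP$, where $P$ is constant and $\ker P=\ker\eta$. By Poincar\'e recurrence, for almost every $x$ there are $n_k\to\infty$ such that $J(g^{n_k}x)$ has a limit $J'$. Dividing $J(g^nx)(1+nP)=(1+nP)J(x)$ by $n$, we obtain $J'P=PJ(x)$. So $J(x)$ preserves $\ker\eta$. It acts on the quotient plane with determinant $1$, and hence preserves $\eta$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let a homeomorphism $h$ conjugate $g$ to $g'$, and let $U,U'$ be twist charts for $g,g'$ with rotation coordinates $b,b'$. Locally on a dense open subset of $U\cap h^{-1}(U')$, we have $b'\circ h=Ab+k$ with $A\in\mathrm{GL}_2(\Z)$ and $k\in\Z^2$.
\end{lemma}
\begin{proof}
The points whose $g$-orbit is dense in their torus are dense in $U\cap h^{-1}(U')$. The torus of such a point is mapped injectively into, hence onto, a torus of $U'$. Thus a tube around it is mapped into $U'$, and induces some $A\in\mathrm{GL}_2(\Z)$ on $H_1$. On universal covers, $\theta'\circ h-A\theta$ is bounded along each torus, and $h$ conjugates the lifts of $g$ and $g'$ up to a constant integral translation. Apply this to the $n$th iterates, divide by $n$, and let $n\to\infty$.
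\end{proof}

\subsection{Hilbert squares}\label{subsec:hilb}
Let $X$ be a projective K3 surface. We put $M=X^{[2]}$ and $N=\Sym^2X$, and let $E$ be the exceptional divisor of $M\to N$. We have an orthogonal decomposition $H^2(M,\Z)=H^2(X,\Z)\oplus\Z\delta$, where $[E]=2\delta$ and $\langle\delta,\delta\rangle=-2$. The manifold $M$ is simply connected, and $h^{2,0}(M)=1$. The period map identifies $\Def(M)$ with a germ in the quadric of isotropic lines in $H^2(M,\C)$, and the hyperplane section $\delta^\perp$ parametrizes the Hilbert squares of deformations of $X$; see~\cite{Bea}.

Since $M$ and $N$ have no vector fields, their Kuranishi families are universal. Holomorphic and anti-holomorphic automorphisms of $X$ therefore extend uniquely to the germs of these families. We use the following special cases of known theorems.

\begin{theorem}[Namikawa~\cite{Nam}, Markman~\cite{Mar}]\label{thm:NM}
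The map $M\to N$ extends to the Kuranishi families. The resulting map $\Def(M)\to\Def(N)$ is the quotient by the reflection in $\delta$.
\end{theorem}

\begin{theorem}[Matsushita~\cite{Mat}]\label{thm:Mat}
Let $M\to\PP^2$ be a Lagrangian fibration, and $L$ the pull-back of $\cO(1)$. Over the locus of $\Def(M)$ where $c_1(L)$ remains of type $(1,1)$, the bundle $L$ and all its sections extend. In particular, the fibration extends.
\end{theorem}

\section{Exotic deformations}\label{sec:exotic}

In this section $X$, $c$ and $G$ are as in Theorem~\ref{thm:exotic}. We choose a holomorphic $2$-form $\omega$ with $c^*\omega=\bar\omega$ and $\langle\omega,\bar\omega\rangle=1$. Since $G$ commutes with $c$, it acts on $\omega$ by signs. Let $G_0$ be the subgroup fixing $\omega$. It has index at most $2$, so it also leaves no curve invariant.

\subsection{Construction}\label{subsec:construction}
Let $\cM\to\Delta$ be the deformation of $M$ over a small disc with periods
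\[
\omega_t=\omega+t\delta+t^2\bar\omega .
\]
These vectors are isotropic. We shrink $\Delta$ whenever needed. Note that
\begin{equation}\label{eq:delta}
\langle\omega_t,\delta\rangle=-2t\ne0\qquad\text{for }t\ne0.
\end{equation}
The reflection in $\delta$ acts on $\Delta$ by $t\mapsto-t$. By Theorem~\ref{thm:NM}, the image of $\Delta$ in $\Def(N)$ is a disc with coordinate $s=t^2$, transverse to the locus of symmetric squares. Let $\cN$ be the family over this disc.

A curve contracted by $M_t\to N_{t^2}$ lies near a fiber of $M\to N$. Its class is therefore a positive multiple of the class of the ruling of $E$, which is proportional to $\delta$ under the intersection form. By~\eqref{eq:delta} this is impossible for $t\ne0$. Hence $M_t\cong N_{t^2}$ for $t\ne0$, and $\cM\setminus E$ is an open subset of the pull-back of $\cN$ to $\Delta$.

An element of $G$ sends $[\omega_t]$ to $[\omega_{\pm t}]$, the sign being positive on $G_0$. Since $c^*\delta=-\delta$, we have $c^*\overline{\omega_t}=\omega_{-\bar t}$. Consequently $G$ acts fiberwise on $\cN$, the subgroup $G_0$ acts fiberwise and compatibly on $\cM$, and $c$ extends to a real structure on $\cN$ that covers $s\mapsto\bar s$ and commutes with $G$. Here one disc serves for the whole group: finitely many generators extend over a common disc, and all relations hold there by the identity theorem.

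Since $c$ is free, the real locus of $N$ is
\[
\{\,x+c(x)\mid x\in X\,\}\cong X/\langle c\rangle,
\]
and it is disjoint from the singular locus. So the real locus of $\cN$ is a proper real-analytic submersion onto an interval. We trivialize it by the flow of a real-analytic lift of $\partial/\partial s$. This gives a real-analytic family of actions of $G$ on $X/\langle c\rangle$. By homotopy lifting, it lifts uniquely to a family of actions $\rho_s$ on $X$ that starts at the given action.

For real $s$, scale the holomorphic symplectic form of $N_s$ so that it is real. It restricts to a symplectic form on the real locus, which $G$ preserves up to sign. It remains to prove that $(\rho_s)$ is exotic.

\subsection{Five independent forms}
By Proposition~\ref{prop:parabolic}, we can fix a parabolic $g\in G_0$ that acts by translations on the fibers of an elliptic fibration $\pi\colon X\to\PP^1$. For $\gamma\in G_0$ we put $\pi_\gamma=\pi\circ\gamma^{-1}$. There are infinitely many distinct fibrations among these, since otherwise their singular fibers would form an invariant curve.

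\begin{lemma}\label{lem:nodivisor}
No nonzero effective divisor on $X\times X$ is invariant under the diagonal action of $G_0$.
\end{lemma}
\begin{proof}
The class of such a divisor is $L\boxtimes L'$, where $L$ and $L'$ are invariant and effective or zero. By Proposition~\ref{prop:parabolic}, $L$ is orthogonal to the fiber class of each $\pi_\gamma$. The sum of two distinct fiber classes is nef and big. So an effective divisor of class $L$ has negative definite support, and is the only one in its class. It is then invariant, whence $L=0$. Likewise $L'=0$.
\end{proof}

\begin{lemma}\label{lem:four}
At a general point $(x,y)$ of $X\times X$, the tensors $d\pi_\gamma(x)\otimes d\pi_\gamma(y)$, $\gamma\in G_0$, span the $4$-dimensional space $\Omega^1_x\otimes\Omega^1_y$.
\end{lemma}
\begin{proof}
Three distinct fibrations are pairwise transverse at $x$ and at $y$. A nonzero decomposable vector $v\otimes w\in\Theta_x\otimes\Theta_y$ can annihilate any two of the three tensors, but never all three. So the three tensors are independent, and their annihilator is spanned by a tensor of rank $2$.

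Suppose that the span has generic dimension $3$. Its annihilator is then an invariant saturated subsheaf $\cA\subset\Theta\boxtimes\Theta$ of rank one. It is reflexive, hence invertible. The determinant gives a nonzero map $\cA^{\otimes2}\to\cO$, whose zero divisor is invariant, hence empty. Since $X\times X$ is simply connected, $\cA$ is trivial. This contradicts $H^0(X,\Theta)=0$.
\end{proof}

The fibration $\pi$ induces a Lagrangian fibration $M\to\Sym^2\PP^1=\PP^2$. Its class lies in $S_X$, so it is orthogonal to every $\omega_t$. By Theorem~\ref{thm:Mat} the fibration extends to $\Pi\colon\cM\to\PP^2\times\Delta$. We put $\Pi_\gamma=\Pi\circ\gamma^{-1}$. Pull-back of $2$-forms from $\PP^2$ defines a map $\xi_\gamma$ from a line bundle on $\cM$ to $\Omega^2_{\cM/\Delta}$, which we view locally as a relative $2$-form.

\begin{proposition}\label{prop:five}
There are $\gamma_1,\dots,\gamma_5\in G_0$ such that, for all small $t\neq0$, the forms $\xi_{\gamma_1},\dots,\xi_{\gamma_5}$ are linearly independent at a general point of $M_t$.
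\end{proposition}
\begin{proof}
It suffices to find five forms that are independent somewhere on $\cM$, because their exterior product in $\bigwedge^5\Omega^2_{\cM/\Delta}$ then vanishes identically only on a discrete set of fibers. Suppose that any five of the $\xi_\gamma$ are dependent everywhere.

Let $\sigma$ be a relative symplectic form on $\cM$. In the \'etale chart $X\times X$ at a general point of $M=M_0$, we have $\sigma=\omega^{(1)}+\omega^{(2)}$, where $\omega^{(i)}$ is $\omega$ on the $i$th factor. By Lemma~\ref{lem:four}, four of the $\xi_\gamma$ span $\Omega^1_x\otimes\Omega^1_y$ there. Let $\cA\subset\Omega^2_{\cM/\Delta}$ be the sheaf of forms whose wedge products with $\sigma$ and with these four forms vanish. It is a kernel of a map of vector bundles and has rank one, so it is invertible. By our supposition it is orthogonal to all $\xi_\gamma$. Hence it is $G_0$-invariant.

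The wedge square is a map
\[
\cA^{\otimes2}\longrightarrow\Omega^4_{\cM/\Delta}\cong\cO_{\cM}.
\]
At a general point of $M_0$, the fiber of $\cA$ is spanned by $\omega^{(1)}-\omega^{(2)}$, whose square is not zero. So the zero divisor $D$ of this map is invariant and does not contain $M_0$. By Lemma~\ref{lem:nodivisor}, we have $D|_{M_0}=kE$ for some $k\ge0$. But the class of $D$ is of type $(1,1)$ on every fiber, so~\eqref{eq:delta} forces $k=0$.

Thus the square of $\cA|_{M_0}$ is trivial, and so is $\cA|_{M_0}$ itself, as $M_0$ is simply connected. We obtain a holomorphic $2$-form on $M_0$ with nonzero square and with zero product with $\sigma$. This contradicts $h^{2,0}(M_0)=1$.
\end{proof}

\subsection{Persistence of twist charts}
The involution $c$ commutes with $g$, so it permutes the fibers of $\pi$. The fibers that it preserves form a nowhere dense set. Below we treat the two signs of $s$ separately, writing $s=\pm\tau^2$ with $\tau$ real.

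\begin{lemma}\label{lem:persist}
Let $x\in X$ lie on a fiber $C$ of $\pi$ that is contained in a twist chart for $g$ and satisfies $c(C)\neq C$. For small $s$, a fixed neighborhood of $x$ lies in a twist chart for $\rho_s(g)$. The chart depends real-analytically on $\tau$, and its tori are lifts of real loci of fibers of $\Pi$.
\end{lemma}
\begin{proof}
The element $g$ preserves the line bundle defining $\Pi$. So it acts on the base by a holomorphic family $A_t\in\mathrm{PGL}_3(\C)$ with $A_0=1$. Each $A_t$ preserves the push-forward of the volume of $M_t$, and thus has a Zariski dense set of recurrent points. Therefore $A_t$ is diagonalizable with eigenvalues of equal modulus. The function $\operatorname{tr}(A_t)\operatorname{tr}(A_t^{-1})$ is then holomorphic and real, hence equal to $9$. It follows that $A_t=1$.

The fiber of $\Pi$ through $x+c(x)$ is the torus $C\times c(C)$. It is disjoint from $E$, and $\Pi$ is a submersion along it. The neighboring fibers in $\cM$ are complex tori. On each of them $g$ is homotopic to the identity, so it is a translation. The real structure permutes these fibers, because a small tube around $C\times c(C)$ maps to a Stein open set.

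The real locus of the tube is therefore a real-analytic fiber bundle over the real locus of its base. Its central fiber is $\{(y,c(y))\mid y\in C\}\cong C$. Every fiber is thus connected, and is a translate of a real subtorus. The bundle lifts isomorphically to the double cover $X$, since it does so at $\tau=0$. Choosing a section and a basis of $H_1$, we get coordinates in which
\[
\rho_s(g)(b,\theta)=(b,\theta+\alpha(\tau,b)),
\]
with $\alpha$ real-analytic. The map $\alpha(0,\cdot)$ is a local diffeomorphism by assumption. So is $\alpha(\tau,\cdot)$ for small $\tau$, and we take it as the rotation coordinate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exotic}}\label{subsec:proofexotic}
Let $\gamma_i$ be as in Proposition~\ref{prop:five}, and put $g_i=\gamma_ig\gamma_i^{-1}$. Choose $x_0\in X$ such that Lemma~\ref{lem:persist} applies to each $\gamma_i^{-1}(x_0)$, and such that $\pi_{\gamma_1}$ and $\pi_{\gamma_2}$ are transverse at $x_0$. For small $s$, a fixed neighborhood $U$ of $x_0$ lies in twist charts for all five maps $\rho_s(g_i)$. Let $b_i$ be their rotation coordinates and $\eta_i$ their twist forms. We may assume that $(b_1,b_2)$ is a coordinate system on $U$.

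The complexification of $\eta_i$ is proportional to $\xi_{\gamma_i}$. An open piece of the real locus is contained in no proper complex analytic subset. Hence Proposition~\ref{prop:five} gives:
\begin{equation}\label{eq:indep}
\text{for $s\ne0$, the forms $\eta_1,\dots,\eta_5$ are independent almost everywhere on $U$.}
\end{equation}
On the other hand, the real forms of type $(1,1)$ for a complex structure on $\R^4$ make up a space of dimension $4$.

(a) A subgroup of finite index contains powers of the $g_i$. If it preserved a measurable almost complex structure, all $\eta_i$ would be of type $(1,1)$ by Lemma~\ref{lem:J}. This contradicts~\eqref{eq:indep}.

(b) Let $h\colon X\to Z$ conjugate the action of a subgroup of finite index to a holomorphic action. The surface $Z$ has $b_1=0$, so it is K\"ahler. Powers of the $\rho_s(g_i)$ are conjugated to automorphisms of $Z$, which are parabolic because this is a condition on $H^2$. By Proposition~\ref{prop:parabolic}, further powers have twist charts covering a dense open set, with rotation coordinates $b_i'$ and with twist forms $\eta_i'$ of type $(1,1)$.

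By Lemma~\ref{lem:conj}, on some nonempty open set $U'\subset U$, each $b_i'\circ h$ is an invertible affine function of $b_i$. The analytic map $(b_1',b_2')$ is then injective on $h(U')$, so it is a local diffeomorphism somewhere. There $h$ is a real-analytic diffeomorphism, and $h^*\eta_i'$ is a nonzero multiple of $\eta_i$. This again contradicts~\eqref{eq:indep}.

(c) On a fixed ball $B\subset\R^4$, we write $(b_3,b_4,b_5)=\Phi_s(b_1,b_2)$. Let $U_s\subset U$ be the open set corresponding to $B$. The map $\Phi_s$ determines whether the $\eta_i$ are independent. They are dependent for $s=0$, so $\Phi_s\ne\Phi_0$ for $s\ne0$. By analyticity in $\tau$, a given map equals $\Phi_s$ for at most countably many $s$.

Suppose that uncountably many $\rho_s$ are conjugate to one action, by homeomorphisms $h_s$. Uncountably many of the open sets $h_s(U_s)$ contain a common nonempty open set. Fix one such parameter $s'$. For each other such $s$, apply Lemma~\ref{lem:conj} to $h_{s'}^{-1}h_s$. It shows that, over some ball with rational center and radius, the graph of $\Phi_s$ is part of the image of the graph of $\Phi_{s'}$ under an element of $(\Z^2\rtimes\mathrm{GL}_2(\Z))^5$. This leaves countably many possibilities for the analytic map $\Phi_s$, hence for $s$, a contradiction. \qed

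\section{Algebraic deformations}\label{sec:rigid}

Now let $Y$ be unnodal. The Weil restriction of $X$ has complexification $V=X\times\overline X$, where $\overline X$ is the conjugate surface. Its real locus $V(\R)$ is the diagonal. Let $\cK$ be the space of rational vector fields on $V$. Then $\fa\otimes\C$ consists of those without poles on $V(\R)$. In this section, sheaf cohomology is algebraic.

\subsection{Stabilizers of divisors and surfaces}

\begin{lemma}\label{lem:stab}
The stabilizer $\Gamma_D$ of a prime divisor $D\subset V$ is either finite, or of finite index in the stabilizer of an isotropic vector of $\Lambda^+$.
\end{lemma}
\begin{proof}
Write the class of $D$ as $L\boxtimes\overline{L'}$, with $L,L'$ effective or zero on $X$. The class $\ell=(1+\enr^*)(L+L')\in\Lambda^+$ is fixed by $\Gamma_D$. It is positive on the whole positive cone of $\Lambda^+$, so $\ell^2\ge0$. If $\ell^2>0$, then $\Gamma_D$ is finite.

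Otherwise $\ell$ defines an elliptic fibration of $X$, and $L\cdot\ell=L'\cdot\ell=0$. So $D$ is a component of the preimage of a curve under the product fibration $V\to\PP^1\times\overline{\PP^1}$. The stabilizer of $\ell$ is a finitely generated virtually abelian group whose elements of infinite order are parabolic. By Proposition~\ref{prop:parabolic} it acts on the base through a finite group. Hence the orbit of $D$ under it is finite.
\end{proof}

\begin{lemma}\label{lem:surface}
An irreducible surface $W\subset V$ that has a finite $\Gamma$-orbit and is disjoint from $V(\R)$ is the graph of a free real structure commuting with $\Gamma$.
\end{lemma}
\begin{proof}
The projections of $W$ are not curves, by Section~\ref{subsec:enr}. They are not points, because $\{x\}\times\overline X$ and $X\times\{x\}$ meet $V(\R)$. So both projections are generically finite. Their branch loci have finite orbits, and hence contain no curve. By purity and simple connectedness, both projections are birational. Thus $W$ is the graph of an isomorphism $X\to\overline X$. This is an anti-holomorphic automorphism $c$ without fixed points, commuting with a subgroup of finite index in $\Gamma$.

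By Section~\ref{subsec:enr}, $c^*$ preserves $\Lambda^-$ and is a scalar on $\Lambda^+$. Since $\Aut(X)$ acts faithfully on $H^2$, the map $c$ commutes with $\Gamma$ and with $\enr$. The automorphism $c^2$ is symplectic. It is trivial on $\Lambda^+$, so it has finite order.

Suppose that $c^2\ne1$, and let $\varphi$ be a power of it of prime order. Then $\varphi$ acts trivially on $H^*(Y,\mathbb Q)$, so its fixed locus in $Y$ has Euler number $12$. The preimage of this locus is the disjoint union of the fixed loci of $\varphi$ and $\varphi\enr$ in $X$. The first consists of at most $8$ points~\cite{Nik79b}, so the second has positive Euler number. Since $\enr$ is free, $\varphi$ must have order $2$. Then $\varphi\enr$ is an anti-symplectic involution, and its fixed locus is a smooth curve. Its image in $Y$ is a smooth curve of positive Euler number, and so has a rational component. This is a contradiction, and $c^2=1$.
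\end{proof}

Two such real structures differ by an automorphism that fixes an ample class. Hence there are finitely many of them. Let $V^\circ\subset V$ be the complement of their graphs.

\subsection{Removing poles}
The group $\Gamma$ acts on the hyperbolic space $\mathbb H^9$ of $\Lambda^+$ with finite covolume. Remove an invariant family of open horoballs with disjoint closures, one at each rational isotropic ray, and call the rest $Z$. Choose a compact set $K$ with $\Gamma K=Z$. Then $S=\{\gamma\mid\gamma K\cap K\ne\emptyset\}$ is a finite generating set. For a prime divisor $D$, we call a subset of $\Gamma$ \emph{$D$-small} if it lies in finitely many cosets $\Gamma_D\gamma$. By Lemma~\ref{lem:stab}, $\Gamma$ itself is not $D$-small.

\begin{lemma}\label{lem:ends}
Every $D$-small set is contained in a $D$-small set whose complement is connected in the Cayley graph with edges $\{\gamma,\gamma\beta\}$, $\beta\in S$.
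\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stab}, $\Gamma_D$ preserves an exhausting family of concentric closed balls or horoballs $B$, and acts cocompactly on each $B\cap Z$. So the set $\{\gamma\mid\gamma K\subset B\}$ is $D$-small, and it contains the given set if $B$ is large.

The set $Z\setminus B$ is path connected. Indeed, join two of its points in $\mathbb H^9\setminus B$. If the path enters a removed horoball, reroute it along the bounding horosphere. This is possible because that horosphere is a copy of $\R^8$ which meets $B$ in a Euclidean ball, possibly empty. Now cover a path in $Z\setminus B$ by translates of $K$. This shows that $\{\gamma\mid\gamma K\not\subset B\}$ is connected in the Cayley graph.
\end{proof}

Let $C^1=\bigoplus_D\cK/\Theta_{V,D}$ be the group of polar parts, where $\Theta_{V,D}$ is the stalk at the generic point of $D$.

\begin{proposition}\label{prop:poles}
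For each cocycle $a\colon\Gamma\to C^1$, there is a unique $u\in C^1$ with $a(\gamma)=\gamma u-u$. Its support consists of translates of divisors occurring in the values of $a$.
\end{proposition}
\begin{proof}
Uniqueness holds because every divisor has an infinite orbit. Let $\Sigma$ be the finite set of divisors occurring in $a(\beta)$ for $\beta\in S$. Since $a(\gamma\beta)=a(\gamma)+\gamma a(\beta)$, we have $a(\gamma\beta)_D=a(\gamma)_D$ unless $\gamma^{-1}D\in\Sigma$. These exceptional $\gamma$ form a $D$-small set. By Lemma~\ref{lem:ends}, the function $\gamma\mapsto a(\gamma)_D$ is constant outside a $D$-small set. Call its value $-u_D$.

For any $\beta\in\Gamma$ we have $a(\beta\gamma)_{\beta D}=a(\beta)_{\beta D}+\beta(a(\gamma)_D)$. Taking $\gamma$ outside a $D$-small set, we get $a(\beta)=\beta u-u$ for the family $u=(u_D)$.

It remains to show that $u$ has finite support. It vanishes on each orbit of divisors that misses $\Sigma$. Let $D\in\Sigma$. For $\gamma$ outside a $D$-small set, we have $(\gamma u)_D-u_D=a(\gamma)_D=-u_D$, so $u_{\gamma^{-1}D}=0$. A $D$-small set gives only finitely many divisors $\gamma^{-1}D$.
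\end{proof}

\begin{theorem}\label{thm:H1}
There is a natural isomorphism $H^1(\Gamma,\fa)\otimes\C\cong H^1(V^\circ,\Theta)^\Gamma$.
\end{theorem}
\begin{proof}
We use the Cousin resolution of $\Theta$ on the smooth variety $V$; see~\cite[Chapter~IV]{Ha}. Its global sections form a complex $\cK\to C^1\xrightarrow{\partial}C^2$, where $C^2$ is a direct sum indexed by the irreducible surfaces of $V$. The first map is injective, as $V$ has no vector fields. The group $H^1(V^\circ,\Theta)$ is the quotient by $\cK$ of the group of those $u\in C^1$ for which $\partial u$ is supported in $V\setminus V^\circ$.

Let $a$ be a cocycle with values in $\fa\otimes\C\subset C^1$. By Proposition~\ref{prop:poles} we have $a(\gamma)=\gamma u-u$, where the support of $u$ misses $V(\R)$. Since $\partial a(\gamma)=0$, the element $\partial u$ is invariant. So each surface in its support has a finite orbit and misses $V(\R)$. By Lemma~\ref{lem:surface}, $u$ defines a class in $H^1(V^\circ,\Theta)$, which is invariant. This class vanishes if and only if $u\in\fa\otimes\C$, that is, if and only if $a$ is a coboundary.

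Conversely, take an invariant class. There is an affine open set between $V(\R)$ and $V^\circ$, namely $\{\sum f_i^2\ne0\}$, where the $f_i$ are real forms of equal degree that define $V\setminus V^\circ$ in a real projective embedding. The class vanishes on this open set. So it has a representative $u$ whose support misses $V(\R)$. Then $\gamma\mapsto\gamma u-u$ is a cocycle with values in $\fa\otimes\C$ that maps to the given class.
\end{proof}

The inverse map in this proof has the usual meaning. An invariant class is an equivariant first-order deformation of $V^\circ$. We trivialize it near $V(\R)$ and read off the deformed action.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
Since $\Gamma$ is trivial on $\Lambda^-$, it acts fiberwise on the family of K3 covers over $\Def(Y)$. Take a formal arc in $\Def(Y)$, pass to the Weil restriction, and localize along the real locus. We obtain an equivariant formal deformation of $\cR$. As a deformation of algebras it is trivial, because $\cR$ is formally smooth. This is the formal algebraic deformation attached to the arc.

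The tangent space of $\Def(Y)$ is $H^1(X,\Theta)^\Gamma\cong H^{1,1}(X)\cap(\Lambda^-\otimes\C)$, of complex dimension $10$. By the K\"unneth formula, $H^1(V,\Theta)^\Gamma$ is the complexification of the underlying real vector space. It injects into $H^1(V^\circ,\Theta)^\Gamma$, because $V\setminus V^\circ$ has codimension at least $2$.

(1) Here $V^\circ=V$, so the first assertion follows from Theorem~\ref{thm:H1}. Suppose that a formal algebraic deformation agrees modulo $s^n$ with the one attached to an arc. Their difference in degree $n$ is a cocycle with values in $\fa$. Changing the coefficient of $s^n$ in the arc by a tangent vector changes the class of this cocycle by the corresponding element of $H^1(\Gamma,\fa)$. So we can arrange that the cocycle is a coboundary, and then remove it by conjugating with $\exp(s^nv)$ for some $v\in\fa$. This process converges $s$-adically.

(2) Let $c$ be a free real structure commuting with $\Gamma$. We use it to identify $V$ with $X\times X$, so that the graph of $c$ becomes the diagonal. The tangent vector $\partial/\partial s$ of Section~\ref{subsec:construction} is an equivariant first-order deformation of $N$. Restricting it to the smooth locus and pulling back, we get a class in $H^1(V^\circ,\Theta)^\Gamma$.

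Suppose that this class came from $H^1(V,\Theta)$. It would be invariant under the exchange of factors. So on the smooth locus of $N$, the vector $\partial/\partial s$ would agree with the symmetric square of a first-order deformation of $X$. A first-order deformation of a normal variety is determined by its restriction to the smooth locus. Hence $\partial/\partial s$ would be tangent to the locus of symmetric squares, which it is not. Therefore $\dim H^1(\Gamma,\fa)>20$.

Finally, $c$ commutes with $\enr$, as we saw in Lemma~\ref{lem:surface}. Apply Theorem~\ref{thm:exotic} to $G=\Gamma\times\langle\enr\rangle$, for which $G_0=\Gamma$. The arguments of Section~\ref{subsec:proofexotic} use only powers of the elements $g_i\in\Gamma$. So the restriction of $(\rho_s)$ to $\Gamma$ is exotic.

For small $s$ the involution $\rho_s(\enr)$ is free. Trivializing the family of quotients, we get a deformation of the action of $\Gamma$ on $Y$. An invariant almost complex structure on $Y$ lifts to $X$. A topological conjugacy lifts to the universal covers, and conjugates the lifted actions up to the central deck involution. In particular, it conjugates even powers of the $g_i$. Hence the deformation on $Y$ is exotic as well. \qed

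\section{Examples covered by singular K3 surfaces}\label{sec:examples}

We prove Corollary~\ref{cor:examples}. Write the K3 lattice as $L_{10}\oplus L_{10}\oplus U$, where $U$ now denotes the hyperbolic plane. Consider the commuting involutions
\[
\enr^*(x,y,z)=(y,x,-z),\qquad c^*(x,y,z)=(-y,-x,-z).
\]
Both have invariant lattice isomorphic to $L_{10}(2)$. We put $\Lambda^+=\{(x,x,0)\}$.

Choose $u\in L_{10}\otimes\R$ and $v\in U\otimes\R$ with $2u^2=v^2>0$, such that neither is orthogonal to a $(-2)$-vector of its lattice. Up to scaling, these pairs form a dense open subset of $\mathbb H^9\times\mathbb H^1$. Let $X$ be the K3 surface with period
\[
\omega=(u,-u,0)+\sqrt{-1}\,(0,0,v).
\]

\begin{lemma}\label{lem:roots}
The orthogonal projection $r_+\in\Lambda^+\otimes\mathbb Q$ of any $(-2)$-vector $r\in S_X$ is nonzero and satisfies $r_+^2\ge0$.
\end{lemma}
\begin{proof}
Write $r=(x,y,z)$. Then $x-y\in u^\perp$ and $z\in v^\perp$. In these two negative definite lattices, each nonzero vector has square at most $-4$. We cannot have both $x=y$ and $z=0$, since then $4$ would divide $r^2$. Hence
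\[
r_+^2=-2-\tfrac12(x-y)^2-z^2\ge0 .
\]
If $r_+=0$, then $y=-x$ and $x\in u^\perp$, so that $r^2=2x^2+z^2\le-4$, which is absurd.
\end{proof}

By the lemma, a positive cone of $\Lambda^+$ meets no hyperplane $r^\perp$. We may therefore choose the marking so that this cone consists of ample classes. By the Torelli theorem, $\enr^*$ is induced by an involution $\enr$. It is an Enriques involution by Keum's criterion (see~\cite[Section~3.1]{SV}), since its invariant lattice is $L_{10}(2)$ and is orthogonal to no $(-2)$-vector of $S_X$. The quotient $Y$ is unnodal, because a smooth rational curve on $Y$ would lift to a class $r$ with $r_+^2=-1$.

We have $c^*\omega=\bar\omega$, and $c^*=-1$ on $\Lambda^+$. The Torelli theorem, applied to $X$ and $\overline X$, shows that $c^*$ is induced by an anti-holomorphic involution $c$. A real K3 surface with invariant lattice $L_{10}(2)$ has no real points~\cite[Section~3.10]{Nik79}, so $c$ is free. It commutes with $\Gamma$, since $c^*$ is a scalar on $\Lambda^+$ and $\Gamma$ is trivial on $\Lambda^-$. Thus Theorem~\ref{thm:main}(2) applies to $Y$.

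If $u$ and $v$ are multiples of primitive integral vectors $u_0$ and $v_0$, then $X$ is singular, with
\[
T_X\cong\langle 2u_0^2\rangle\oplus\langle v_0^2\rangle .
\]
Such pairs are dense, which proves Corollary~\ref{cor:examples}. For example, take for $u_0$ the Weyl vector of a Vinberg chamber of $L_{10}$, which has square $1240$, and take $v_0=(1,2)$. We obtain the singular K3 surface with $T_X=[4,0,2480]$ in the notation of~\cite{SV}.

\begin{thebibliography}{99}

\bibitem{AV} E.~Amerik and M.~Verbitsky. Parabolic automorphisms of hyperk\"ahler manifolds. arXiv:2112.01951.

\bibitem{BP} W.~Barth and C.~Peters. Automorphisms of Enriques surfaces. \emph{Invent. Math.}, 73:383--411, 1983.

\bibitem{Bea} A.~Beauville. Vari\'et\'es K\"ahleriennes dont la premi\`ere classe de Chern est nulle. \emph{J. Differential Geom.}, 18:755--782, 1983.

\bibitem{Can} S.~Cantat. Sur la dynamique du groupe d'automorphismes des surfaces K3. \emph{Transform. Groups}, 6:201--214, 2001.

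\bibitem{CC} S.~Cantat and Y.~de Cornulier. Commensurating actions of birational groups and groups of pseudo-automorphisms. \emph{J. \'Ec. polytech. Math.}, 6:767--809, 2019.

\bibitem{CD} S.~Cantat and R.~Dujardin. Invariant measures for large automorphism groups of projective surfaces. \emph{Transform. Groups}, 30, 2025.

\bibitem{DWWX} D.~Damjanovi\'c, A.~Wilkinson, C.~Wu, and D.~Xu. On ergodicity and symmetry for affine systems. arXiv:2611.14187.

\bibitem{Fi} D.~Fisher. Deformations of group actions. \emph{Trans. Amer. Math. Soc.}, 360:491--505, 2008.

\bibitem{Fi2} D.~Fisher. Local rigidity of group actions: past, present, future. arXiv:math/0507455.

\bibitem{Ha} R.~Hartshorne. \emph{Residues and duality}, volume 20 of \emph{Lecture Notes in Math.} Springer, 1966.

\bibitem{KR} V.~Kharlamov and R.~R\u asdeaconu. On the maximality problem for the Hilbert square of real surfaces. Preprint, 2023.

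\bibitem{Mar} E.~Markman. Modular Galois covers associated to symplectic resolutions of singularities. \emph{J. Reine Angew. Math.}, 644:189--220, 2010.

\bibitem{Mat} D.~Matsushita. On deformations of Lagrangian fibrations. In \emph{K3 surfaces and their moduli}, volume 315 of \emph{Progr. Math.}, pages 237--243. Birkh\"auser, 2016.

\bibitem{Nam} Y.~Namikawa. Deformation theory of singular symplectic $n$-folds. \emph{Math. Ann.}, 319:597--623, 2001.

\bibitem{Nik79} V.~V. Nikulin. Integer symmetric bilinear forms and some of their geometric applications. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 43:111--177, 1979.

\bibitem{Nik79b} V.~V. Nikulin. Finite groups of automorphisms of K\"ahlerian K3 surfaces. \emph{Trudy Moskov. Mat. Obshch.}, 38:75--137, 1979.

\bibitem{Nik84} V.~V. Nikulin. Description of automorphism groups of Enriques surfaces. \emph{Dokl. Akad. Nauk SSSR}, 277:1324--1327, 1984.

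\bibitem{SV} I.~Shimada and D.~C. Veniani. Enriques involutions on singular K3 surfaces of small discriminants. arXiv preprint, 2019.

\end{thebibliography}
\end{document}
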